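\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{conv}[theo]{Convention}
\newtheorem*{qu}{Question}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Hc}{H^1_{\mathrm{cyc}}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
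\newcommand{\calM}{\mathscr M}
\newcommand{\calC}{\mathscr C}
\newcommand{\calO}{\mathscr O}
\newcommand{\kb}{\overline{k}}
\newcommand{\reg}{\mathrm{reg}}

\title[Plane quartics with prescribed local behaviour]{On plane quartics with prescribed Galois operation and prescribed local behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an operation of the Galois group of a number field on the 28 bitangents. When it preserves a Cayley octad or a bitangent, we determine exactly which systems of local plane quartics are limits of global quartics with this operation. The only obstruction is an explicit reciprocity law. For quartics with a point, we obtain such a result for every subgroup of $\Sp_6(\bbF_2)$. The obstruction does occur, and the twisted moduli spaces are in general not stably rational.
\end{abstract}

\maketitle

\section{Introduction}

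The 28 bitangents of a nonsingular plane quartic $C$ correspond to its odd theta characteristics, and thereby to the odd quadratic forms on the $2$-torsion $J_C[2]$ of its Jacobian \cite{GH}. The absolute Galois group $\Gamma_k$ of the base field therefore permutes them through a homomorphism
$$\rho\colon \Gamma_k \longrightarrow G:=\Sp_6(\bbF_2)\subset S_{28}.$$
Write $U_{28}\cong W(E_6)$ for the stabiliser in $G$ of a bitangent. Write $U_{36}\cong S_8$ for that of an even theta characteristic or, equivalently, of a Cayley octad.

A.-S.~Elsenhans and J.~Jahnel \cite{EJa} proved that every $\rho$ with image in $U_{36}$ comes from a quartic, over any infinite field of characteristic $\neq 2$. They treated the subgroup of index $63$ in \cite{EJb}. The case of finite fields is settled, in the language of del Pezzo surfaces, by D.~Loughran and A.~Trepalin \cite{LT}. Over a number field, mere existence may be obtained for any $\rho$ by twisting T.~Shioda's family of type $E_7$ \cite{Sh}. This only produces special curves, which have a rational flex. It leaves open the analogue of Grunwald's problem.

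\begin{qu}
Let $k$ be a number field and $\rho\colon\Gamma_k\to G$ a homomorphism. For finitely many places $v$, let a quartic $C_v$ over $k_v$ be given that realises the restriction of $\rho$. Is there a quartic over $k$ that realises $\rho$ and is arbitrarily close to each $C_v$?
\end{qu}

To state the answer, let $V$ be the symplectic space $\bbF_2^6$. A \emph{marking} of $C$ is a symplectic isomorphism $\mu\colon V\to J_C[2]$ over the algebraic closure. It is \emph{of type} $\rho$ if $\sigma\circ\mu=\mu\circ\rho(\sigma)$ for all $\sigma$, that is, if the bitangents are permuted according to $\rho$. Marked quartics have no nontrivial automorphisms. They admit a smooth, geometrically irreducible, fine moduli space $\calM$ of dimension six over $\bbQ$, with a universal curve $\calC\to\calM$. The group $G$ acts on both by $\mu\mapsto\mu\circ g^{-1}$, so we may form the twists $\calM_\rho$ and $\calC_\rho$. For a field $K\supseteq k$, the set $\calM_\rho(K)$ classifies the marked quartics of type $\rho$ over $K$, and $\calC_\rho(K)$ classifies these together with a $K$-rational point.

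Let $H=\Gal(l/k)$ be the image of $\rho$. For an $H$-module $N$, put
$$\Hc(H,N):=\ker\Big(H^1(H,N)\to\prod_{h\in H}H^1(\langle h\rangle,N)\Big).$$
For $k$ a number field, let $\Sigma_0$ be the set of places whose decomposition group in $H$ is not cyclic. It is finite and consists of ramified non-archimedean places. Finally, since $W(E_7)=G\times\{\pm1\}$, the group $G$ acts on the root lattice $L_7$ of type $E_7$.

\begin{theo}\label{main}
Let $k$ be a number field and $\rho\colon\Gamma_k\to G$ a homomorphism with image $H$. Consider either of the following situations.
\begin{enumerate}
\item[a)] $H$ is contained in $U_{36}$ or in $U_{28}$, $X=\calM_\rho$, and $N=V$.
\item[b)] $H$ is arbitrary, $X=\calC_\rho$, and $N=L_7/2L_7$.
\end{enumerate}
Then $X(k)\neq\emptyset$, and there are explicit unramified classes $\alpha_c\in\Br(X)$, for $c\in\Hc(H,N)$, with the following property. A family $(x_v)\in\prod_vX(k_v)$ lies in the closure of $X(k)$ if and only if
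\begin{equation}\label{rec}
\sum_{v\in\Sigma_0}\inv_v\alpha_c(x_v)=0\quad\text{for all }c\in\Hc(H,N).
\end{equation}
In particular, the Brauer--Manin obstruction is the only obstruction to weak approximation on $X$.
\end{theo}

Over number fields, part a) thus answers the question completely in the whole range of the main theorem of \cite{EJa}. In many cases, the condition disappears.

\begin{coro}\label{concrete}
Let $\Sigma$ be a finite set of places and, for $v\in\Sigma$, let $C_v\colon F_v=0$ be a nonsingular quartic of type $\rho$ over $k_v$. Assume that
\begin{enumerate}
\item[i)] $H$ is contained in $U_{36}$ or $U_{28}$, or each $C_v$ has a $k_v$-rational point, and
\item[ii)] $\Sigma\cap\Sigma_0=\emptyset$, or $H$ is one of the groups $G$, $U_{36}$, $U_{28}$.
\end{enumerate}
Then there are nonsingular quartics $F=0$ of type $\rho$ over $k$ with $F$ arbitrarily close to $F_v$ for every $v\in\Sigma$.
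\end{coro}

For trivial $\rho$, all this is immediate from the rationality of $\calM$. The next result shows that no such argument works in general, and that \eqref{rec} cannot be omitted. Put
$$H_0:=\langle(12)(34)(56),\,(12)(34)(78)\rangle\subset S_8=U_{36}.$$

\begin{theo}\label{neg}
\begin{enumerate}
\item[a)] Let $k$ be any field of characteristic zero. Suppose that $H$ contains a conjugate of $H_0$, for instance that $H=U_{36}$ or $H=G$. Then $\calM_\rho$ is not stably rational, and not even retract rational, over $k$.
\item[b)] Let $k=\bbQ$, and let $\rho$ be given by an isomorphism $\Gal(\bbQ(\zeta_8)/\bbQ)\cong H_0$. Then $\calM_\rho(\bbQ)$ is not dense in $\calM_\rho(\bbQ_2)$.
\end{enumerate}
\end{theo}

\begin{rems}
i) Colliot-Th\'el\`ene's conjecture on rationally connected varieties predicts that the Brauer--Manin obstruction is the only one on $\calM_\rho$, for every $\rho$. We do not prove this. When $H$ fixes no theta characteristic, our result concerns $\calC_\rho$, and says nothing about local curves without a rational point.

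ii) The variety $\calM_\rho$ is birational to the twisted Siegel modular variety of genus three and level two. Theorem~\ref{neg}.a) is therefore a counterpart of the theorem of F.~Calegari and S.~Chidambaram \cite{CC} on genus two and level three. Weak approximation for abelian threefolds without level structure is studied in \cite{LS}.

iii) We present $X$, birationally, as the quotient of a quadric by $V$, or of a torus by inversion. Over an algebraically closed field, the first description rests on A.~Coble's theory of self-associated point sets \cite{DO}, and the second is due to E.~Looijenga \cite{Lo}. Given their twisted versions, the last sentence of Theorem~\ref{main} could also be approached through J.~Demeio's theorem on homogeneous spaces with solvable stabilisers \cite{De} and D.~Harari's fibration method \cite{Ha}. Our arguments use neither, and they identify the obstruction.
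\end{rems}

\begin{conv}
Apart from residue fields of number fields, all fields have characteristic zero. Homomorphisms from Galois groups are continuous. We regard $H$-modules as Galois modules via $\rho$, and $H^1(H,N)$ as a subgroup of $H^1(k,N)$.
\end{conv}

\section{The reciprocity law}

Let $N$ be a finite $\bbF_2[H]$-module and $N^\vee:=\Hom(N,\mu_2)$. A cocycle $c$ represents a class in $\Hc(H,N)$ exactly when $c(h)\in(h-1)N$ for all $h\in H$.

Let $X$ be a smooth, geometrically integral variety over $k$ and $X^\circ\subseteq X$ a dense open subset. Let $\tau\in H^1(X^\circ,N^\vee)$ be the class of a torsor. The torsors relevant to Theorem~\ref{main} will be constructed in Sections \ref{octads} and \ref{tori}. For $c\in\Hc(H,N)$, put
$$\alpha_c:=\tau\cup c\in\Br(X^\circ).$$

\begin{lem}\label{necessary}
\begin{enumerate}
\item[a)] The class $\alpha_c$ is unramified. In particular, it extends to $X$.
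\item[b)] If $k$ is a number field then every family $(x_v)$ in the closure of $X(k)$ satisfies \eqref{rec}.
\end{enumerate}
\end{lem}

\begin{proof}
a) Take a discrete valuation of $k(X)$, trivial on $k$, with residue field $\kappa$. The residue of $\tau$ is a $\Gamma_\kappa$-invariant linear form $r\colon N\to\bbF_2$. As $c$ comes from $k$, the residue of $\tau\cup c$ is the character $\sigma\mapsto r(c(\sigma))$ of $\Gamma_\kappa$. It vanishes, because $c(\sigma)\in(\sigma-1)N$. The class extends to $X$ by purity.

b) For $v\notin\Sigma_0$, the class $c$ vanishes over $k_v$, and hence so does $\alpha_c$. For a point of $X(k)$, equation \eqref{rec} is therefore the reciprocity law for $\Br(k)$. It passes to the closure, since $\alpha_c$ is locally constant on $X(k_v)$.
\end{proof}

The set $X^\circ(k_v)$ is dense in $X(k_v)$. To prove that \eqref{rec} is sufficient, we may therefore assume that all $x_v$ lie in $X^\circ$.

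\begin{lem}\label{PT}
Let $k$ be a number field, $\Sigma\supseteq\Sigma_0$ a finite set of places, and $\xi_v\in H^1(k_v,N^\vee)$ for $v\in\Sigma$. Suppose that $\sum_{v\in\Sigma_0}\inv_v(\xi_v\cup c)=0$ for all $c\in\Hc(H,N)$. Then the $\xi_v$ are the localisations of a class $\xi\in H^1(k,N^\vee)$.
\end{lem}

\begin{proof}
By Poitou--Tate duality \cite[\S9.2]{NSW}, the image of $H^1(k,N^\vee)$ in $\prod_{v\in\Sigma}H^1(k_v,N^\vee)$ is the annihilator of the classes $c\in H^1(k,N)$ that vanish at all places outside $\Sigma$. By Chebotarev's theorem, such a class is zero on $\Gamma_l$, so it comes from $H^1(H,N)$. By the same theorem, it is trivial on every cyclic subgroup of $H$. Thus $c\in\Hc(H,N)$, and the places in $\Sigma\setminus\Sigma_0$ do not contribute to the pairing.
\end{proof}

\section{Cayley octads with prescribed local behaviour}\label{octads}

Identify $V$ with the space of even subsets of $\{1,\ldots,8\}$ modulo complementation, with the pairing $\langle I,J\rangle=\#(I\cap J)\bmod 2$. Then $U_{36}=S_8$ acts in the obvious way, and the pairing identifies $V^\vee$ with $V$.

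By a \emph{regular octad}, we mean an ordered set of eight points in $\Pb^3$, no four of them coplanar, that is the base locus of a net of quadrics. We use the following classical facts, valid over an algebraically closed field; see \cite[Chapter~IX]{DO}, \cite{GH}, and the summary in \cite[\S2]{Be}. The singular members of the net form a nonsingular quartic $C$, which carries a distinguished even theta characteristic $\vartheta$. The quadrics containing the line through the $i$-th and $j$-th points form a bitangent $\vartheta_{ij}$. The rule $\{i,j\}\mapsto\vartheta_{ij}-\vartheta$ defines a marking. In this way, projective equivalence classes of regular octads correspond bijectively to isomorphism classes of marked quartics.

Now let $k$ be a field and $\rho\colon\Gamma_k\to S_8$. Write the corresponding \'etale algebra as $E=k[T]/(f)$, for $f$ monic with roots $a_1,\ldots,a_8$ satisfying $\sigma(a_i)=a_{\rho(\sigma)i}$. On $E\otimes\kb=\kb^8$, consider the form
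$$b(x,y):=\Tr_{E/k}\big(xy/f'(T)\big)=\sum_{i=1}^8\delta_ix_iy_i,\qquad\delta_i:=1/f'(a_i),$$
which is familiar from arithmetic invariant theory \cite{BG}. One has $\sum_i\delta_ia_i^j=0$ for $0\leq j\leq6$. Hence $\langle1,T,T^2,T^3\rangle$ is totally isotropic, and $b$ is hyperbolic. In particular, both components of the variety of four-dimensional totally isotropic subspaces are defined over $k$ and have $k$-rational points. Let $Q$ be one of them.

The changes of an even number of signs form a finite $k$-subgroup $\widetilde V\subset\SO(b)$. Its quotient $\widetilde V/\{\pm1\}$ is the Galois module $V$, and acts on $Q$. For $\Lambda\in Q(\kb)$, the coordinates restrict to eight vectors $p_i\in\Lambda^*$. Let $Q^\circ\subset Q$ be the locus where these define a regular octad.

\begin{prop}\label{torsor}
The set $Q^\circ$ is open and dense in $Q$. Assigning to $\Lambda$ its marked quartic defines a torsor $\pi\colon Q^\circ\to\calM_\rho$ under $V$, over $k$.
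\end{prop}

\begin{proof}
Seven points, no four of them coplanar, impose independent conditions on quadrics. Indeed, any six lie on a pair of planes missing the seventh. For $\Lambda\in Q$, isotropy means that $\sum_i\delta_ip_i^2=0$ in $\Sym^2\Lambda^*$. Thus, on the open set where any four of the $p_i$ are independent, the quadrics through the eight points form exactly a net. Finiteness of its base locus is an open condition, so $Q^\circ$ is open.

Over $Q^\circ_{\kb}$, the nets, their discriminants, and the bitangents $\vartheta_{ij}$ vary algebraically. This gives a morphism to $\calM_{\kb}$. The Galois action on $E\otimes\kb$ is given by $(\sigma x)_{\rho(\sigma)i}=\sigma(x_i)$. Hence $\sigma\Lambda$ yields the conjugate curve with the marking $\sigma\circ\mu\circ\rho(\sigma)^{-1}$, and the morphism descends to $\pi\colon Q^\circ\to\calM_\rho$.

Conversely, represent a given regular octad by vectors $p_i\in\kb^4$. The $p_i^2$ satisfy a linear relation, unique up to a scalar, and all its coefficients are nonzero. Rescale the vectors so that it reads $\sum_i\delta_ip_i^2=0$. This determines them up to a common factor and individual signs. The image of the map $(\kb^4)^*\to\kb^8$ given by the $p_i$ is totally isotropic of dimension four. So the isotropic subspaces yielding the given octad form one orbit under all sign changes.

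Suppose that a sign change $(\varepsilon_i)$ preserves such a subspace $\Lambda$. Then $p_i\in\Lambda^*$ is an eigenvector with eigenvalue $\varepsilon_i$. At least four eigenvalues agree, and any four of the $p_i$ span $\Lambda^*$, so all $\varepsilon_i$ agree. Moreover, odd sign changes interchange the two families of isotropic subspaces. Every geometric fibre of $\pi$ is therefore a single free orbit of $V$. Consequently, $Q^\circ/V\to\calM_\rho$ is a bijective morphism of smooth varieties in characteristic zero, and hence an isomorphism.
\end{proof}

\begin{rem}
If $\sum_ia_i=0$ then $\langle1,T,T^2,T^4\rangle$ is totally isotropic, too. It gives the octad constructed in \cite{EJa}.
\end{rem}

Let $\tau\in H^1(\calM_\rho,V)$ be the class of $\pi$. For $K\supseteq k$ and $\xi\in H^1(K,V)$, twisting gives a variety $Q^\xi$ and a morphism $\pi^\xi\colon(Q^\circ)^\xi\to\calM_\rho$ over $K$. A point $x\in\calM_\rho(K)$ is the image of a $K$-rational point under $\pi^\xi$ if and only if $\tau(x)=\xi$.

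By triality \cite[Chapter~IV]{Ch}, $Q$ is a smooth quadric $\{n=0\}\subset\Pb(\Delta)$. Here $\Delta$ is a half-spin representation of $\Spin(b)$, of dimension eight and defined over $k$, and $n$ is its invariant quadratic form. Take the preimage of $\widetilde V$ in $\Spin(b)$, and let $A\subset\mathrm O(n)$ be its image. As $V$ acts faithfully on $Q$, there is a central extension of finite $k$-groups
$$1\longrightarrow\mu_2\longrightarrow A\longrightarrow V\longrightarrow1.$$
An even subset $I$ lifts to a multiple of the Clifford product $e_I$ of the corresponding basis vectors, and $e_Ie_J=(-1)^{\#(I\cap J)}e_Je_I$. The commutator pairing of $A$ is thus the symplectic pairing of $V$. Denote the connecting map by
$$q\colon H^1(K,V)\longrightarrow H^2(K,\mu_2)=\Br(K)[2].$$
Part a) of the next lemma is a formula of Yu.~Zarhin \cite{Za}; cf.\ \cite[\S2]{PR}.

\begin{lem}\label{quadratic}
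\begin{enumerate}
\item[a)] One has $q(\xi+\eta)=q(\xi)+q(\eta)+\eta\cup\xi$.
\item[b)] If $Q^\xi(K)\neq\emptyset$ then $q(\xi)=0$. If $q(\xi)=0$ then $Q^\xi$ is a smooth quadric in $\Pb^7_K$.
\item[c)] If $K$ is a $p$-adic field over which $A$ and $\xi$ are unramified then $q(\xi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Lift cocycles to cochains $\tilde\xi,\tilde\eta$ with values in $A$. At $(\sigma,\sigma')$, the coboundary of $\tilde\xi\tilde\eta$ differs from the product of the two coboundaries by the commutator of $\tilde\eta_\sigma$ and $\sigma(\tilde\xi_{\sigma'})$. This is the cocycle $\eta\cup\xi$.

b) The twist $Q^\xi$ lies in the Severi--Brauer variety $\Pb(\Delta)^\xi$, whose class is $q(\xi)$. This gives the first claim. If $q(\xi)=0$ then $\xi$ lifts to a cocycle with values in $A\subset\mathrm O(n)$, and $Q^\xi$ is defined by the corresponding twist of $n$.

c) The class $q(\xi)$ is inflated from $H^2(\widehat\bbZ,\mu_2)=0$.
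\end{proof}

The global class provided by Lemma~\ref{PT} need not satisfy $q(\xi)=0$. We correct it at two places at a time. As in the method of Scholz and Reichardt, each step introduces one auxiliary prime.

\begin{prop}\label{correct}
Let $k$ be a number field. Let $\Sigma$ be a finite set of places containing the archimedean ones, those above $2$, and those at which $A$ is ramified. Suppose that $\xi\in H^1(k,V)$ satisfies $q(\xi_v)=0$ for all $v\in\Sigma$. Then there is a class $\xi'\in H^1(k,V)$ such that $q(\xi')=0$ and $\xi'_v=\xi_v$ for all $v\in\Sigma$.
\end{prop}

\begin{proof}
Note that $l/k$ is unramified outside $\Sigma$. Let $R$ be the finite set of places outside $\Sigma$ at which $\xi$ is ramified, and $B$ the set of places at which $q(\xi)$ is nonzero. Lemma~\ref{quadratic}.c) gives $B\subseteq R$, and $\#B$ is even by reciprocity. If $B=\emptyset$ then $q(\xi)=0$. By induction, it suffices to remove two given places $w_1,w_2$ from $B$ without changing $\xi$ at $\Sigma$.

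Choose places $W_i$ of $l$ above $w_i$. The restriction $\xi_l$ is a homomorphism $\Gamma_l\to V$. It takes a nonzero value $r_i$ on the inertia group at $W_i$. Since $V$ is not the union of two hyperplanes, there is some $x\in V$ with $\langle x,r_1\rangle=\langle x,r_2\rangle=1$. The quadratic character $\chi:=\langle x,\xi_l\rangle$ of $\Gamma_l$ is then ramified at $W_1$ and $W_2$.

Every ray class of $l$ contains a prime ideal. Hence there is an integer $a\in l$ such that
\begin{enumerate}
\item[i)] $a$ is a non-square unit at $W_1$ and $W_2$,
\item[ii)] $a$ is a square at all other places of $l$ above $\Sigma\cup R$, and
\item[iii)] $(a)$ is a prime ideal, lying above a place $w_0\notin\Sigma\cup R$.
\end{enumerate}
Let $\chi_a\colon\Gamma_l\to\bbF_2$ be the character of $l(\sqrt a)$, and put
$$\eta:=\cores_{l/k}(\chi_a\cdot x)\in H^1(k,V).$$
The localisation of $\eta$ at a place $w$ is the sum of the local corestrictions from the places above $w$. So $\eta$ vanishes at $(\Sigma\cup R)\setminus\{w_1,w_2\}$ and is unramified outside $w_0$. By the projection formula, $\eta\cup\xi=\cores_{l/k}(\chi_a\cup\chi)$. Therefore, for $i=1,2$,
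$$\inv_{w_i}(\eta\cup\xi)=\sum_{W\mid w_i}\inv_W(\chi_a\cup\chi)=\inv_{W_i}(\chi_a\cup\chi)=\tfrac12 .$$

Now apply Lemma~\ref{quadratic}.a) and c). The invariant of $q(\xi+\eta)$ at $w_1$ and at $w_2$ is $\frac12+0+\frac12=0$. At the other places of $\Sigma\cup R$, it equals that of $q(\xi)$. Outside $\Sigma\cup R\cup\{w_0\}$, it is zero, as $\xi+\eta$ is unramified there. Since $\#B-2$ is even, reciprocity forces it to vanish at $w_0$ as well. Thus $\xi+\eta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.a) for $H\subseteq U_{36}$]
The quadric $Q$ has a rational point, so its rational points are Zariski dense, and $\calM_\rho(k)\neq\emptyset$. Condition \eqref{rec} is necessary by Lemma~\ref{necessary}.

Let $(x_v)$ satisfy \eqref{rec}, and let $\Sigma$ be a finite set of places. Enlarge it so that it contains $\Sigma_0$ and Proposition~\ref{correct} applies. Lemma~\ref{PT} provides $\xi\in H^1(k,V)$ with $\xi_v=\tau(x_v)$ for $v\in\Sigma$. Then $Q^\xi(k_v)\neq\emptyset$, and hence $q(\xi_v)=0$, for $v\in\Sigma$. By Proposition~\ref{correct}, we may assume that $q(\xi)=0$.

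Now $Q^\xi$ is a smooth quadric in $\Pb^7_k$ having points at all real places. By the Hasse--Minkowski theorem, it has a rational point. It is therefore rational and satisfies weak approximation. For $v\in\Sigma$, lift $x_v$ to $y_v\in(Q^\circ)^\xi(k_v)$, and choose $y\in(Q^\circ)^\xi(k)$ close to all $y_v$. Then $\pi^\xi(y)$ is close to all $x_v$.
\end{proof}

\section{Quartics with a point or with an invariant bitangent}\label{tori}

For $n=6,7$, let $I_n=\bbZ e_0\oplus\cdots\oplus\bbZ e_n$ be the standard lattice of signature $(1,n)$, and let $L_n$ be the orthogonal complement of $K_n:=-3e_0+e_1+\cdots+e_n$. Up to sign, $L_n$ is the root lattice of type $E_n$. A marking of a del Pezzo surface of degree $9-n$ is an isometry from $I_n$ to its geometric Picard group that sends $K_n$ to the canonical class.

We recall the following from \cite[Chapters VII and IX]{DO}. Over an algebraically closed field, every marking comes from a presentation of the surface as a blow-up of $\Pb^2$. For $n=7$, passing to the branch curve of the anticanonical map identifies marked surfaces with marked quartics. This is compatible with the projection $W(E_7)=G\times\{\pm1\}\to G$, where $V=L_7/2L_7^*$. The stabiliser $W(E_6)$ of $e_7$ maps isomorphically onto $U_{28}$, and $L_6/2L_6\cong V$.

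Put $T_n:=\Hom(L_n,\bbG_m)$, and let $T_n^\reg$ be the open subset on which no root takes the value $1$. Inversion acts freely on it. Indeed, a fixed point would send every root to $-1$, although some roots are sums of two roots.

The next result is due to Looijenga \cite{Lo}; see also \cite{Th}. We include a proof, since we need equivariance over $\bbQ$.

\begin{prop}\label{looijenga}
There are open immersions, defined over $\bbQ$,
$$T_7^\reg/\{\pm1\}\hookrightarrow\calC\qquad\text{and}\qquad T_6^\reg/\{\pm1\}\hookrightarrow\calM,$$
which are equivariant for $G$ and for $U_{28}$, respectively.
\end{prop}

\begin{proof}
The map $u\mapsto(u:u^2:u^3-1)$ identifies $\bbG_m$ with the smooth locus of a nodal plane cubic. Three points are collinear, and six lie on a conic, exactly when their product is $1$. Inversion and multiplication by cube roots of unity are induced by projectivities.

To $(u_1,\ldots,u_n)\in\bbG_m^n$, associate the point $t\in T_n$ given by $t(\sum_{i\geq0}b_ie_i)=\prod_{i\geq1}u_i^{b_i}$. This is an isogeny, whose kernel is the diagonal $\mu_3$. Up to sign, the roots are $e_i-e_j$, $e_0-e_i-e_j-e_m$, and $2e_0$ minus six distinct $e_i$. Hence the $n$ points are in general position exactly when $t\in T_n^\reg$. Blowing them up yields a marked del Pezzo surface $S$ with an irreducible nodal anticanonical curve $D$.

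From the marked pair $(S,D)$, one recovers $t^{\pm1}$ as the restriction map $L_n\to\Pic^0(D)\cong\bbG_m$. Conversely, every such pair arises from the construction. Indeed, the curves $e_1,\ldots,e_n$ each meet $D$ transversally in one smooth point, so contracting them turns $D$ into a nodal plane cubic. The geometric points of $T_n^\reg/\{\pm1\}$ thus correspond bijectively to the marked pairs, and this is equivariant for $W(E_n)$.

Let $n=7$. The node of $D$ maps to a point $P$ of the branch quartic $C$, and $D$ is the preimage of the tangent line at $P$. So the marked pair is determined by the point $(C,\mu,P)$ of $\calC$.

Let $n=6$. Then $D$ is the section of the cubic surface $S$ by the tangent plane at the node. As $D$ is irreducible, the node lies on no line. Blowing it up gives a marked del Pezzo surface of degree two, and thus a point of $\calM$. The pair is recovered by contracting $e_7$ and taking the tangent plane section at the image point.

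Both constructions can be carried out over $\bbQ$, in the family parametrised by the $u_i$. They descend to equivariant morphisms from $T_n^\reg/\{\pm1\}$, which are injective on geometric points. Source and target are smooth and irreducible of dimension $n$. By Zariski's main theorem, these morphisms are open immersions.
\end{proof}

More generally, let $L$ be any nonzero $H$-lattice, $T$ the torus over $k$ with character module $L$, and
$$Y:=(T\setminus T[2])/\{\pm1\}.$$
Squaring defines a torsor $(T\setminus T[4])/\{\pm1\}\to Y$ under $T[2]=(L/2L)^\vee$. Let $\tau$ be its class. For $d\in K^*$, denote by $T^{(d)}$ the twist of $T$ by inversion along $K(\sqrt d)/K$. It has the same $2$-torsion as $T$ and comes with a map $T^{(d)}\setminus T[2]\to Y$. Every $y\in Y(K)$ is the image of a point $t\in T^{(d)}(K)$, for some $d$. Then $\tau(y)$ is the Kummer class $\partial(t)\in H^1(K,T[2])$.

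\begin{lem}\label{bock}
Let $Z=\{\pm1\}$ act on $L$ by scalars. For every subgroup $H'\subseteq H$, inflation followed by the Bockstein map is an isomorphism
$$\beta\colon H^1(H',L/2L)\longrightarrow H^2(H'\times Z,L).$$
\end{lem}

\begin{proof}
A central element acts as $-1$ on $L$, so the groups $H^i(H'\times Z,L)$ are killed by $2$. This gives an exact sequence
$$0\to H^1(H'\times Z,L)\to H^1(H'\times Z,L/2L)\to H^2(H'\times Z,L)\to0.$$
The middle term is $H^1(H',L/2L)\oplus(L/2L)^{H'}$, the second projection being restriction to $Z$. Since $L^Z=0$, restriction maps the left term isomorphically onto $H^1(Z,L)^{H'}=(L/2L)^{H'}$. The left term is therefore a complement of $H^1(H',L/2L)$.
\end{proof}

\begin{prop}\label{kummer}
Let $k$ be a number field. Suppose that $(y_v)\in\prod_vY(k_v)$ satisfies $\sum_{v\in\Sigma_0}\inv_v(\tau(y_v)\cup c)=0$ for all $c\in\Hc(H,L/2L)$. Then $(y_v)$ lies in the closure of $Y(k)$.
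\end{prop}

\begin{proof}
Let $\Sigma\supseteq\Sigma_0$ be a nonempty finite set of places. For $v\in\Sigma$, lift $y_v$ to $t_v\in T^{(d_v)}(k_v)$. Choose a finite set $R$ of finite places outside $\Sigma$, unramified in $l$, whose Frobenius elements represent all conjugacy classes of $H$. Choose $d\in k^*$ in the square class of $d_v$ for all $v\in\Sigma$, and of odd valuation at all places of $R$.

Then $t_v\in T^{(d)}(k_v)$. The field $l':=l(\sqrt d)$ has Galois group $H\times Z$ over $k$. This group acts on the character module $L^{(d)}$ of $T^{(d)}$ as in Lemma~\ref{bock}. Up to conjugation, every subgroup $\langle h\rangle\times Z$ is a decomposition group at a place of $R$.

We use the duality theorem of Voskresenski\u\i{} and Sansuc \cite[\S8]{Sa}. It states that $(t_v)_{v\in\Sigma}$ lies in the closure of $T^{(d)}(k)$ if and only if $\sum_{v\in\Sigma}\inv_v(t_v\cup z)=0$ for every $z\in H^2(k,L^{(d)})$ that vanishes at all places outside $\Sigma$.

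Let $z$ be such a class. Its restriction to $H^2(l',L^{(d)})=\Hom(\Gamma_{l'},L\otimes\bbQ/\bbZ)$ is zero, by Chebotarev's theorem. A lattice with trivial Galois action has no first cohomology. Hence $z$ is inflated from $H^2(H\times Z,L)$, and inflation in degree two is injective, both globally and locally. By Lemma~\ref{bock}, $z=\beta(c)$ for some $c\in H^1(H,L/2L)$. As $z$ vanishes at the places of $R$, it is trivial on every $\langle h\rangle\times Z$. Lemma~\ref{bock}, applied to $\langle h\rangle$, now shows that $c\in\Hc(H,L/2L)$.

Finally, $t_v\cup\beta(c)=\partial(t_v)\cup c$. Indeed, choose $s$ with $s^2=t_v$ and a cochain $\tilde c$ with values in $L^{(d)}$ that lifts $c$. The coboundary of $s\cup\tilde c$ represents the sum of these two classes, and both are $2$-torsion. Therefore
$$\sum_{v\in\Sigma}\inv_v(t_v\cup z)=\sum_{v\in\Sigma_0}\inv_v(\tau(y_v)\cup c)=0.$$
So there is some $t\in T^{(d)}(k)$ close to all $t_v$, and its image in $Y(k)$ is close to all $y_v$.
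\end{proof}

\begin{proof}[Proof of the remaining cases of Theorem~\ref{main}]
Take $L=L_6$ in case a) with $H\subseteq U_{28}$, and $L=L_7$ in case b). Twisting Proposition~\ref{looijenga} by $\rho$ identifies a dense open subset $X^\circ\subseteq X$ with an open subset of $Y$. Tori are unirational, so $X(k)\neq\emptyset$. Lemma~\ref{necessary} and Proposition~\ref{kummer} give the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{concrete}]
Take $X=\calM_\rho$ if $H$ is contained in $U_{36}$ or $U_{28}$, and $X=\calC_\rho$ otherwise. By i), the curves $C_v$ come from points $x_v\in X(k_v)$. Fix $x_0\in X(k)$, and put $x_v:=x_0$ for $v\notin\Sigma$. If $\Sigma\cap\Sigma_0=\emptyset$ then \eqref{rec} holds, because it holds for $x_0$. For the three groups listed in ii), it holds by Proposition~\ref{vanish}. So there is a point of $X(k)$ close to $x_v$ for all $v\in\Sigma$.

Let $F=0$ be an equation of the corresponding quartic. Zariski locally on $X$, the universal quartic is given by a form with regular coefficients. Hence, for $v\in\Sigma$, some element of $\GL_3(k_v)\times k_v^*$ carries $F$ close to $F_v$. Approximate these elements by a single element of $\GL_3(k)\times k^*$.
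\end{proof}

\section{Failure of rationality and of weak approximation}

\begin{lem}\label{klein}
The group $\Hc(H_0,V)$ is nonzero.
\end{lem}

\begin{proof}
For $1\leq j\leq8$, consider the cocycle $h\mapsto\{j\}+\{h(j)\}$ with values in $V$. These eight cocycles define the same class $c$. Every element of $H_0$ fixes some $j$, so $c\in\Hc(H_0,V)$.

If $c$ were zero, there would be a subset of odd size that each $h\in H_0$ maps to itself or to its complement. The complement has a different size, so the subset would be invariant. But all orbits of $H_0$ have size two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Fix a nonzero $c\in\Hc(H_0,V)$.

a) Stable and retract rationality persist under field extensions, so we may assume that $H=H_0$. Either property would imply that every unramified Brauer class comes from $\Br(k)$; see \cite{CTS}. By Lemma~\ref{necessary}.a), it suffices to show that $\alpha_c$ does not.

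Let $U\subset Q$ be the open set on which $V$ acts freely, and $M':=U/V\supseteq\calM_\rho$. A noncentral element of $A$ has scalar square and anticommutes with some element of $A$. It therefore has two eigenspaces of dimension four in $\Delta$. Hence $Q\setminus U$ has codimension at least three. It follows that all invertible functions on $U_{\kb}$ are constant and that $\Pic(U_{\kb})=\bbZ\cdot\calO(1)$. We obtain an exact sequence
$$0\longrightarrow V^\vee\stackrel{\lambda}{\longrightarrow}\Pic(M'_{\kb})\longrightarrow\bbZ\cdot\calO(1),$$
in which $\lambda$ is the type of the torsor $U\to M'$.

The bundle $\calO(1)$ does not descend to $M'_{\kb}$. Otherwise, the projective action of $V$ on $\Pb(\Delta)$ would lift to a linear one, although $A$ is non-abelian. On the other hand, $A$ acts on $\calO(2)$ through $V$, so $\calO(2)$ descends over $k$. Thus $\lambda$ is a split injection of Galois modules, and $\lambda_*(c)\neq0$ in $H^1(k,\Pic(M'_{\kb}))$. By \cite[Theorem~4.1.1]{Sk}, $\lambda_*(c)$ is the image of the algebraic Brauer class $[U]\cup c$ under the Hochschild--Serre map. This class is therefore not constant. As $\Br(M')$ injects into $\Br(\calM_\rho)$, neither is $\alpha_c$.

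b) Here $\Sigma_0=\{2\}$, and the decomposition group at $2$ is all of $H_0$. So $c$ is nonzero in $H^1(\bbQ_2,V)$. This space has dimension at least six, by the local Euler characteristic formula. By Lemma~\ref{quadratic}.a) and local duality, $\inv_2\circ\,q$ is a nondegenerate quadratic form on it, with values in $\frac12\bbZ/\bbZ$. Such a form is isotropic, and its zeros span the space. Hence there is some $\xi\in H^1(\bbQ_2,V)$ with $q(\xi)=0$ and $\xi\cup c\neq0$.

The twist $Q^\xi$ is a smooth quadric in $\Pb^7$ over $\bbQ_2$, so it has a Zariski dense set of $\bbQ_2$-rational points. We obtain $x\in\calM_\rho(\bbQ_2)$ with $\tau(x)=\xi$, and thus $\alpha_c(x)\neq0$. By \eqref{rec}, the nonempty open subset of $\calM_\rho(\bbQ_2)$ on which $\alpha_c\neq0$ contains no rational point.
\end{proof}

\section{Applications: Prescribed reductions and del Pezzo surfaces}

In this section, $k$ is a number field.

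\begin{coro}
Let $\rho\colon\Gamma_k\to G$ be arbitrary, and let $\Sigma$ be a finite set of odd finite places at which $\rho$ is unramified. For $v\in\Sigma$, let $\overline C_v$ be a nonsingular quartic over the residue field that has a rational point. Suppose that Frobenius acts on its bitangents through the conjugacy class of $\rho(\mathrm{Frob}_v)$ in $G$. Then there is a quartic of type $\rho$ over $k$ that reduces to $\overline C_v$ for every $v\in\Sigma$.
\end{coro}

\begin{proof}
Lift the equation of $\overline C_v$ to the valuation ring of $k_v$. The $2$-torsion of the relative Jacobian is finite \'etale, so the generic fibre admits a marking of type $\rho$. It has a point by Hensel's lemma. As $\Sigma\cap\Sigma_0=\emptyset$, Corollary~\ref{concrete} applies.
\end{proof}

By the Weil bound, the rational point exists automatically when the residue field has at least $37$ elements.

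\begin{rem}[Del Pezzo surfaces of degree two]
Let $\tilde\rho\colon\Gamma_k\to W(E_7)$ be a homomorphism with projection $\rho$ to $G$. Marked del Pezzo surfaces of degree two have no nontrivial automorphisms. Their moduli space is $\calM$, on which $-1\in W(E_7)$ acts trivially. Hence those of type $\tilde\rho$ over $K$ are classified by $\calM_\rho(K)$, too. Theorem~\ref{main}.a) therefore decides which local surfaces can be approximated by global ones with a given operation on the 56 exceptional curves, whenever $\tilde\rho$ has image in $U_{36}\times\{\pm1\}$ or $U_{28}\times\{\pm1\}$. Theorem~\ref{neg} carries over in the same way.
\end{rem}

\appendix
\section{A cohomological computation}

\begin{prop}\label{vanish}
The groups $\Hc(U_{36},V)$, $\Hc(U_{28},V)$, and $\Hc(G,L_7/2L_7)$ vanish.
\end{prop}

\begin{proof}
In each case, let $c$ be a cocycle such that $c(h)\in(h-1)N$ for all $h$, where $N$ is the module in question.

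For $U_{36}=S_8$, the value of $c$ at the transposition $(i\;\,i{+}1)$ is $0$ or $\{i,i+1\}$. Choose a subset $I\subseteq\{1,\ldots,8\}$ that separates $i$ from $i+1$ exactly when this value is nonzero. Then $c(h)=hI+I$ holds on generators, and hence for all $h$. The class of $c$ is trivial on the group generated by an $8$-cycle $h$. So there is a subset $I'$, of the same parity as $I$, that $h$ maps to itself or to its complement. Then $\#I'\in\{0,4,8\}$. Thus $I$ is even, and $c$ is a coboundary.

In the other two cases, regard $c$ as a cocycle $W(E_n)\to L_n/2L_n$, for $n=6$ or $7$. For the reflection $s_i$ in a simple root $r_i$, one has $c(s_i)=m_ir_i$ with $m_i\in\{0,1\}$. Choose $\omega\in L_n^*$ with $(\omega,r_i)=m_i$ for all $i$. The cocycle $w\mapsto w\omega-\omega$ takes values in $L_n$. It agrees with $c$ modulo $2L_n$ on the $s_i$, and hence everywhere.

For $n=6$, one has $3\omega\in L_6$, and $c$ is the coboundary of $3\omega$. For $n=7$, the cocycle is inflated from $G=W(E_7)/\{\pm1\}$, so $c(-1)=0$. This means that $2\omega\in2L_7$. Thus $\omega\in L_7$, and $c$ is again a coboundary.
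\end{proof}

\end{document}
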